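\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\T{{\mathcal T}}
\def\sEnd{{\mathcal E}nd}
\def\Br{\operatorname{Br}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title[Moduli of sheaves via birational Poisson maps]
{A normal form for brackets on moduli spaces of sheaves via birational Poisson maps}
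\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Poisson structure on a projective surface induces Poisson structures on its moduli
spaces of stable sheaves. The birational geometry of these spaces has been studied at
length, but much less is known when the maps are required to preserve the bracket.

We determine the Poisson birational type of a general symplectic leaf for every del Pezzo
surface, every nonzero Poisson structure on it, and arbitrary positive rank and Chern
classes: the leaf is equivalent to a power of the surface. Under a divisibility condition,
which holds for all primitive classes of squarefree rank or of positive rank below $25$,
the whole moduli space is equivalent to such a power times a projective space with the
zero bracket. For the toric bracket on the plane this gives log-canonical coordinates on
the moduli space. We treat one-dimensional sheaves as well, and show that for some
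non-primitive classes the second statement fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Finding coordinates in which a bracket takes the simplest possible form is a basic problem
of Poisson geometry. If the coordinates have to generate the field of rational functions,
it becomes the Poisson version of the Gelfand--Kirillov problem, see~\cite{GL}. Two normal
forms dominate the literature. One is the constant bracket of Darboux. The other is the
log-canonical bracket, from which the construction of a compatible cluster structure
starts. Already among rational surfaces one meets a third form, the plane with a bracket
that vanishes on a smooth cubic~\cite{Py, GZ}.

Which normal forms occur for the Poisson varieties built from a surface? By the work of
Mukai, Tyurin and Bottacin~\cite{Mu, Ty, Bo1}, a Poisson structure on a projective surface
$S$ induces one on each moduli space $M$ of stable sheaves on $S$. Even for $S=\PP^2$ this
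gives a large supply of Poisson varieties. Their symplectic leaves depend on the rank, on
the Chern classes and on the values of the Casimir functions, and a priori so does the
birational type of the symplectic form.

Without the bracket, much is known. Schofield~\cite{Sc} reduced the birational
classification of moduli of bundles on $\PP^2$ to that of tuples of matrices up to
conjugation. Bridgeland~\cite{Br} and Yoshioka~\cite{Yo} related moduli spaces on an
elliptic surface to Hilbert schemes when the rank is prime to the fibre degree, and
Yoshioka applied this to the plane by way of a pencil of cubics. On the Poisson side, the
closest results concern line bundles on curves in a surface, where separation of variables
relates symplectic leaves to symmetric powers of the surface~\cite{Hur, GNR, Ra2}. The
behavior of the bracket under blow-ups was established by Rains~\cite{Ra1}. As far as we
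know, the Poisson birational type had not been determined for sheaves of higher rank.

In this paper we prove that \emph{for every Poisson del Pezzo surface $S$ and every moduli
space $M$ of stable sheaves of positive rank on it, a general symplectic leaf of $M$ is
Poisson birational to a power of $S$}. Thus the rank, the Chern classes, the polarization
and the Casimirs matter only through the dimension of the leaf. Under a divisibility
condition on the class, the identification is rational in the Casimirs and yields a normal
form for $M$ itself. A Brauer class shows that in the larger family that includes
one-dimensional sheaves some condition of this kind is necessary.

Our strategy comes from the paper of Gekhtman, Shapiro and Vainshtein~\cite{GSV}. To
understand an exotic bracket on $GL_n$, they map the group birationally to a fibre product
of two simpler Poisson varieties, one of them a Toda space of rational functions, and pull
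coordinates back. We follow the same plan. A chain of birational Poisson maps takes a leaf
of $M$ to a genus one analogue of the Toda space, and an interpolation problem splits that
space into two-dimensional factors. The chain passes through an elliptic surface and uses
spectral curves in the sense of~\cite{FMW}; see~\cite{Zh} for another recent use of
anticanonical pencils and Fourier--Mukai transforms on del Pezzo surfaces.

Section~\ref{sec:prelim} collects the background, states the main result,
Theorem~\ref{thm:main}, and reduces it to four statements. These are proved in
Sections~\ref{sec:functors}--\ref{sec:toda}. Section~\ref{sec:invariants} deals with
invariants: periods, which separate the normal forms, and the Brauer class.

\section{Preliminaries and Main Result}\label{sec:prelim}
\subsection{Poisson surfaces}
We work over $\C$. Two Poisson varieties are \emph{equivalent} if there is a birational
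Poisson map between them. A \emph{Poisson surface} is a smooth projective rational surface
$Y$ with a nonzero section $\pi$ of $K_Y^{-1}$. We denote by $E$ the zero divisor of $\pi$,
which may be reducible or non-reduced, and by $\Omega=\pi^{-1}$ the symplectic form on
$Y\setminus E$. The structure $\pi$ descends under the contraction of a $(-1)$-curve. It
lifts to the blow-up $\beta$ at any point of $E$, and the lift vanishes on $\beta^*E-e$,
where $e$ is the exceptional curve.

For a monic cubic polynomial $\varphi$, the \emph{Weierstrass plane} $W_\varphi$ is $\C^2$
with the bracket
\begin{equation}\label{weier}
\{x,y\}=y^2-\varphi(x).
\end{equation}
The next fact is well known, see~\cite{Py, GZ}.

\begin{lemma}\label{lem:normal}
Every Poisson del Pezzo surface is equivalent to a Weierstrass plane. The plane $\PP^2$
with a singular cubic $E$ is equivalent to $\C^2$ with the bracket $\{u,t\}=\kappa ut$,
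$\kappa\ne0$, if $E$ has a node, and with the bracket $\{u,t\}=1$ otherwise.
\end{lemma}

\begin{proof}
After blowing up a point of $E$ if necessary, we can blow down to $\PP^2$. If $E$ is
smooth, put it in Weierstrass form; a rescaling $(x,y)\mapsto(s^2x,s^3y)$ removes the
constant factor in front of the bracket.

Otherwise place a singular point at the origin, so that $\{x,y\}=\varphi_2+\varphi_3$ with
$\varphi_i$ homogeneous of degree $i$. Put $t=y/x$, $A=\varphi_2(1,t)$, $B=\varphi_3(1,t)$,
so that $\{x,t\}=x(A+xB)$. If $A=0$, then $\{-1/(xB),t\}=1$. If $A\ne0$, then $u=x/(A+xB)$
satisfies $\{u,t\}=Au$. A fractional linear change of $t$ turns $A\partial_t$ into
$\kappa t\partial_t$ if the origin is a node, and into $\partial_t$ otherwise; in the latter
case $\{u,t/u\}=1$. All these brackets arise from~\eqref{weier} with $\varphi=x^3+a^2x^2$,
for which $\kappa=2a$.
\end{proof}

The map $y\mapsto-y$ reverses the sign of~\eqref{weier}. For this reason it suffices to
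construct maps that preserve brackets up to an overall sign, and we do not keep track of
such signs.

\subsection{Brackets on moduli spaces of sheaves}\label{sec:moduli}
We identify the Grothendieck group $K_0(Y)$ with $\Z\oplus\Pic Y\oplus\Z$ by means of
$(r,c_1,\chi)$. The \emph{divisibility} of a nonzero vector in a lattice is the largest
integer that divides it; the vector is \emph{primitive} if this integer is~$1$.

For a coherent sheaf $\F$ on $Y$, Serre duality and multiplication by $\pi$ give a map
\[
\Pi_\F\colon \Ext^1(\F,\F)^*=\Ext^1(\F,\F\otimes K_Y)\longrightarrow\Ext^1(\F,\F).
\]
Simple sheaves with $\Ext^2(\F,\F)=0$ form a smooth algebraic space $\M(Y)$ with tangent
spaces $\Ext^1(\F,\F)$, of dimension $1-\chi(\F,\F)$. The maps $\Pi_\F$ define a Poisson
structure on it~\cite{Bo1, Ra1}, which is preserved by twisting with line bundles. On the
ideal sheaves of $g$ distinct points it is the structure that $\Sym^gY$ inherits from
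$Y^g$~\cite{Bo2}. The \emph{support} of a pure one-dimensional sheaf always means its
Fitting support, a divisor in $|c_1|$; for such a sheaf $\chi(\F,\F)=-c_1^2$.

Suppose that a fully faithful Fourier--Mukai functor takes some $\F\in\M(Y)$ to a sheaf.
Then it does so in a neighborhood of $\F$ and induces an open embedding of this
neighborhood, whose differential is the action of the functor on $\Ext^1$. We thus get a
birational map between components of the two moduli spaces.

Let $S$ be a del Pezzo surface and $\F$ a sheaf of positive dimension that is Gieseker
stable for some polarization. A general section of $K_S^{-1}$ embeds
$\Hom(\F,\F\otimes K_S)$ into the non-invertible endomorphisms of $\F$, so
$\F\in\M(S)$. If $r\ge2$, a general deformation of $\F$ is locally free. Indeed, slope
semistability of $\F^{**}$ gives $H^2(\sEnd\,\F)=0$, so all local deformations extend, and
a general presentation matrix drops rank in codimension $r+1>2$.

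\subsection{Main result}
Let $(S,\pi)$ be a Poisson del Pezzo surface. Let $M$ be an irreducible component of the
moduli space of stable sheaves of class $v=(r,c_1,\chi)$ for an arbitrary polarization. We
assume that $r>0$, or that $r=0$ and $-K_S\cdot c_1\ge2$. Put
\[
c=\gcd(r,K_S\cdot c_1),\qquad g=\tfrac12(\dim M-c+1),
\]
and let $m$ be the divisibility of $(r/c,c_1)\in\Z\oplus\Pic S$.

\begin{theorem}\label{thm:main}
{\rm (i)} On a dense open subset of $M$ the symplectic leaves are the fibres of a dominant
map to $\PP^{c-1}$. A general leaf is equivalent to $(S,\pi)^g$.

{\rm (ii)} If $v$ is primitive and $m\in\{1,2,3,4,6\}$, then $M$ is equivalent to
$(S,\pi)^g\times\PP^{c-1}$ with the zero bracket on the last factor.
\end{theorem}

\begin{remark}
Since $m$ divides both $c$ and $r/c$, its square divides $r$. Hence (ii) covers all
primitive classes with $0<r<25$ or with $r$ squarefree. It also covers all classes with
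$(r,c_1)$ primitive, and all primitive classes with $K_S\cdot c_1=0$. We do not know whether
the condition on $m$ can be dropped.
\end{remark}

Lemma~\ref{lem:normal} makes the answer explicit. Let $S=\PP^2$ and let $v$ be as in (ii).
Then $\C(M)$ is generated by $c-1$ Casimirs and $g$ mutually commuting pairs $x_i,y_i$ with
\[
\{x_i,y_i\}=y_i^2-\varphi(x_i),\qquad \{x_i,y_i\}=\kappa x_iy_i,\qquad\text{or}\qquad
\{x_i,y_i\}=1,
\]
according as $E$ is smooth, has a node, or has a worse singularity. The second case
includes the toric bracket. The theorem also gives a classification.

\begin{corollary}\label{cor:class}
Let $M$ and $M'$ be as above, on Poisson del Pezzo surfaces $S$ and $S'$, and let $g>0$.
Their general leaves are equivalent if and only if $g=g'$ and $S$ is equivalent to $S'$. If
both classes satisfy the conditions of Theorem~\ref{thm:main}{\rm(ii)}, then $M$ is
equivalent to $M'$ if and only if, in addition, $c=c'$.
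\end{corollary}

Primitivity cannot simply be omitted from Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:obstruction}
Let $S=\PP^2$ and let $E$ be smooth. Let $M$ be the component that contains line bundles of
Euler characteristic $\chi$ on smooth curves of degree $k$. If $k\ge4$ and both $k$ and
$\chi$ are even, then $\C(M)$ is not purely transcendental over its Poisson center. In
particular, $M$ is not equivalent to $(S,\pi)^g\times\PP^{c-1}$.
\end{theorem}

\subsection{Rational elliptic surfaces}\label{sec:elliptic}
Let $X\to\PP^1$ be a relatively minimal rational elliptic surface with a section $\sigma$.
Its fibres have class $f=-K_X$. We use four known results.

(E1) \cite[Sections~4, 5]{Br}. For coprime integers $a>0$ and $b$ there is a smooth elliptic
surface $J_X(a,b)$ that is a fine moduli space of pure sheaves $\P_y$ on the fibres of $X$.
Over a smooth fibre it parametrizes the stable bundles of rank $a$ and degree $b$. The
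universal sheaf defines an equivalence $\Phi_{a,b}\colon D^b(J_X(a,b))\to D^b(X)$ with
$\Phi_{a,b}(\O_y)=\P_y$. The rule
\begin{equation}\label{det}
\det\P_y=\O_f\bigl(x(y)+(b-1)\sigma\bigr)
\end{equation}
defines a birational map $x\colon J_X(a,b)\to X$ over $\PP^1$. It is an isomorphism, since
$X$ is relatively minimal and the two Grothendieck groups have the same rank. We use it to
regard $\Phi_{a,b}$ as an autoequivalence of $D^b(X)$.

(E2) \cite[Theorem~1.1 and its proof]{Br}. Fix a class with $r>1$ and
$\gcd(r,c_1\cdot f)=1$. The torsion-free sheaves of this class that are stable on a general
fibre form an irreducible variety. Up to shifts and twists by line bundles, a functor
$\Phi_{a,b}$ induces a birational map onto it from a Hilbert scheme of points.

(E3) \cite{ST}. For a $(-2)$-curve $R\subset X$ and $j\in\Z$, the spherical twist that sends
$\F$ to the cone of $\operatorname{RHom}(\O_R(j),\F)\otimes\O_R(j)\to\F$ is a Fourier--Mukai
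autoequivalence.

(E4) \cite[Theorem~III.1]{Ha}. If $C$ is nef and $C\cdot f\ge2$, then $|C|$ has no base
points and $h^1(\O_X(C))=0$. Hence $\dim|C|=(C^2+C\cdot f)/2$.

\subsection{Outline of the proof}\label{outline}
The proof of Theorem~\ref{thm:main} consists of five steps.

1. We check that the functors to be used respect the bracket. Part (i) below is close to
results of~\cite{Ra1}.

\begin{proposition}\label{prop:functors}
{\rm (i)} Let $\beta\colon Y'\to Y$ be a birational Poisson morphism of Poisson surfaces. Let
$\F$ and $\G=R\beta_*\F$ be sheaves, and let $t\colon\Ext^1(\F,\F)\to\Ext^1(\G,\G)$ be the
induced map. Then $t\,\Pi_\F\,t^*=\Pi_\G$.

{\rm (ii)} For any Poisson structure on $X$, the birational maps between components of
$\M(X)$ induced by the functors in {\rm(E1)} and {\rm(E3)} are Poisson up to sign.
\end{proposition}

2. Let $Y$ be a Poisson surface, and let $C\in\Pic Y$ satisfy $-K_Y\cdot C>0$. Denote by
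$N_Y(C,\chi)$ the variety of pairs $(\Gamma,L)$, where $\Gamma\in|C|$ is a smooth irreducible
curve not contained in $E$ and $L$ is a line bundle on $\Gamma$ with $\chi(L)=\chi$. It is an
open subset of $\M(Y)$.

\begin{theorem}\label{thm:spectral}
There is a Poisson blow-up $X$ of $S$ with the following properties.

{\rm (i)} If $c=1$, then $M$ is equivalent, up to sign, to $\Sym^gX$.

{\rm (ii)} If $c\ge2$, then $M$ is equivalent, up to sign, to some $N_X(C,\chi_1)$ with
$-K_X\cdot C=c$. If $v$ is primitive, the divisibility of $C$ divides $m$ and is prime to
$\chi_1$.
\end{theorem}

3. We build two maps on $N_Y(C,\chi)$. One records the Casimirs, and the other separates
the variables, as in~\cite{Hur, GNR, Ra2}.

\begin{theorem}\label{thm:psi}
Let $N=N_Y(C,\chi)$ be nonempty, let $c=-K_Y\cdot C$, and let $g$ be the genus of $C$. Then
$\dim N=2g+c-1$, and the following hold.

{\rm (i)} The symplectic leaves of $N$ are the fibres of a smooth map
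$\Psi''\colon N\to\PP^{c-1}$. Each of them is equivalent, up to sign, to $\Sym^gY$.

{\rm (ii)} If $\chi\equiv\pm1$ modulo the divisibility of $C$, there is a rational map
$\Psi'\colon N\dashrightarrow\Sym^gY$ such that $\Psi=(\Psi',\Psi'')$ is birational and Poisson
up to sign.
\end{theorem}

4. We split the symmetric power with the help of Toda spaces.

\begin{theorem}\label{thm:sym}
For every $\varphi$ and $g$, the Poisson variety $\Sym^gW_\varphi$ is equivalent to
$W_\varphi^g$.
\end{theorem}

5. By Lemma~\ref{lem:normal} and Theorem~\ref{thm:sym}, $\Sym^gX$ is equivalent to
$(S,\pi)^g$. Theorems~\ref{thm:spectral} and~\ref{thm:psi}(i) then give
Theorem~\ref{thm:main}(i), as well as (ii) for $c=1$. The only units modulo $1,2,3,4,6$ are
$\pm1$, so (ii) for $c\ge2$ follows from Theorems~\ref{thm:spectral}(ii)
and~\ref{thm:psi}(ii).

\section{Poisson functors: the proof of Proposition~\ref{prop:functors}}\label{sec:functors}
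\subsection{Sheaves disjoint from $E$}
If the support of $\F$ does not meet $E$, then $\pi\colon\F\otimes K_Y\to\F$ is an
isomorphism and $\Pi_\F$ is invertible. For a flat family $\F$ of such sheaves over a smooth
base $T$, with Kodaira--Spencer map $\varkappa$, the inverse of $\Pi$ pulls back to Mukai's
$2$-form
\[
\omega_\F(u,u')=\Tr\bigl(\varkappa(u)\circ\varkappa(u')\otimes\Omega\bigr)\in H^2(Y,K_Y)=\C,
\]
see~\cite[Chapter~10]{HL}. It does not change under twisting by a line bundle. The last
part of the next lemma is in the spirit of Mumford's work on zero-cycles.

\begin{lemma}\label{lem:omega}
{\rm (i)} The form $\omega_\F$ is additive in short exact sequences of families.

{\rm (ii)} For a family of points $z\colon T\to Y\setminus E$, one has
$\omega_{\O_z}=\pm z^*\Omega$ with a universal sign.

{\rm (iii)} For a family of divisors $\Gamma$ in one linear system, $\omega_{\O_\Gamma}=0$.

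{\rm (iv)} If all members of $\F$ are supported on one curve, then $\omega_\F=0$.
\end{lemma}

\begin{proof}
(i) Choose compatible locally free resolutions. Let $\mathcal A$ be the complex of
endomorphisms of the middle resolution that preserve the subcomplex. The Kodaira--Spencer
classes of the three families come from one class in $H^1(\mathcal A)$. The complex
$\mathcal A$ is acyclic near $E$, so $\pi$ identifies $H^2(\mathcal A\otimes K_Y)$ with
$H^2(\mathcal A)$. The claim follows because the trace of a block triangular endomorphism is
the sum of the traces of its diagonal blocks.

(ii) The Koszul resolution identifies $\Ext^*(\O_z,\O_z)$ with $\Lambda^*T_zY$, and the trace
with the contraction $\Lambda^2T_zY\otimes K_Y\to\C$.

(iii) The sheaf $\O_\Gamma$ has the resolution $s\colon\O(-C)\to\O$, in which only $s$
varies. The Kodaira--Spencer classes are represented by derivatives of $s$, viewed as
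endomorphisms of degree one. The product of two such endomorphisms is zero.

(iv) Over the algebraic closure of $\C(T)$, the Grothendieck group of sheaves supported on
the curve is generated by the structure sheaves of its irreducible components and of its
points. Finitely many exact sequences express the generic member of $\F$ through these
generators, and they spread out over a variety \'etale over $T$. The components give
constant families. By (ii), the points give pullbacks of $\Omega$ under maps to a curve.
All these forms vanish, and (i) applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:functors}(i)}
Let $\pi'$ be the structure on $Y'$ and $\varepsilon\colon L\beta^*\G\to\F$ the counit. The
map $t$ is composition with $\varepsilon$, followed by the adjunction isomorphism
$\Hom(L\beta^*\G,\F[1])=\Hom(\G,\G[1])$. By Grothendieck duality, a covector
$\zeta\colon\G\to\G\otimes K_Y[1]$ corresponds to a morphism
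$\zeta^\sharp\colon\F\to L\beta^*\G\otimes K_{Y'}[1]$ with $R\beta_*\zeta^\sharp=\zeta$, and
$t^*\zeta=(\varepsilon\otimes1)\circ\zeta^\sharp$. Hence
\[
\Pi_\F\,t^*\zeta=\varepsilon\circ(1\otimes\pi')\circ\zeta^\sharp .
\]
The functor $R\beta_*$ takes $\varepsilon$ to the identity of $\G$, and
$\pi'\colon K_{Y'}\to\O_{Y'}$ to $\pi\colon K_Y\to\O_Y$. Therefore
$t\,\Pi_\F\,t^*\zeta=(1\otimes\pi)\circ\zeta=\Pi_\G\zeta$. \qed

\subsection{Proof of Proposition~\ref{prop:functors}(ii)}
Let $\Phi$ be one of the functors in question. Conjugation by its kernel is an
autoequivalence of $D^b(X\times X)$ that fixes the sheaves $\O$ and $K_X$ on the diagonal,
see the proof of~\cite[Proposition~6.1]{Huy}. It therefore acts on
$\Hom(K_X,\O)=H^0(K_X^{-1})$, say by $\pi\mapsto\tilde\pi$. We obtain a natural isomorphism
\[
\tau\colon\Phi(\,\cdot\otimes K_X)\to\Phi(\,\cdot\,)\otimes K_X
\]
that turns multiplication by $\pi$ into multiplication by $\tilde\pi$.

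Equivalences commute with Serre functors, so there is another natural isomorphism $\tau'$
between the same functors that preserves the Serre pairings. On a simple sheaf, $\tau$ and
$\tau'$ differ by a scalar. By naturality, the scalar is the same for two simple sheaves
joined by a nonzero morphism. Any two sheaves receive nonzero morphisms from a sufficiently
negative line bundle, so the scalar is constant. After rescaling $\tilde\pi$, we conclude
that $\Phi$ takes the bivector defined by $\pi$ to the bivector defined by $\tilde\pi$, at
every simple sheaf.

To find $\tilde\pi$, we apply $\Phi$ to the family of general points. A spherical twist fixes
$\O_y$ for $y\notin R$, so $\tilde\pi=\pm\pi$ by Lemma~\ref{lem:omega}(ii). Now let
$\Phi=\Phi_{a,b}$. For $n\gg0$ the bundle $\P_y(n\sigma)$ is globally generated on its fibre
$f$, and $a-1$ general sections span a subbundle. By~\eqref{det}, over a dense open set of
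points $y$ we get exact sequences
\begin{gather*}
0\to\O_f(-n\sigma)^{a-1}\to\P_y\to\O_f(x(y)+n'\sigma)\to0,\\
0\to\O_f(n'\sigma)\to\O_f(x(y)+n'\sigma)\to\O_{x(y)}\to0
\end{gather*}
for some $n'$. The zero divisor of $\tilde\pi$ is a single fibre, so Lemma~\ref{lem:omega}
applies and gives $\omega_\P=\pm x^*\tilde\pi^{-1}$. On the other hand,
$\omega_\P=\omega_{\O_y}=\pm\pi^{-1}$. Since $x$ is our identification of the two surfaces,
$\tilde\pi=\pm\pi$. \qed

\section{Spectral curves: the proof of Theorem~\ref{thm:spectral}}\label{sec:spectral}
\subsection{The surface $X$}
Choose a smooth curve $E_1\in|-K_S|$ different from $E$. Blow up a point of $E_1\cap E$.
Replace $E_1$ by its proper transform and $E$ by the zero divisor of the lift of $\pi$, and
repeat. After $K_S^2$ steps we obtain $\beta\colon X\to S$ and two disjoint anticanonical
divisors on $X$. They span a relatively minimal elliptic fibration, and the last exceptional
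curve $\sigma$ is a section.

If $r=1$, then $M$ is a Hilbert scheme and there is nothing to prove. Otherwise a general
$\E\in M$ is locally free or pure of dimension one. In the second case it is the cokernel of
an injective map between bundles of the same rank. In both cases $L\beta^*\E$ is a sheaf of
the same kind. The functor $L\beta^*$ is fully faithful with left inverse $R\beta_*$. By
Proposition~\ref{prop:functors}(i), $M$ is equivalent to a component $M_0$ of $\M(X)$ of class
$\beta^*v$. Its fibre degree is $d=-K_S\cdot c_1$.

\subsection{Reduction to dimension one}
If $r=0$, put $M_1=M_0$. Suppose that $r\ge2$, and fix a smooth fibre $f$. For a locally free
$\E\in M_0$, Serre duality and simplicity give
\[
H^2(\sEnd_0\E\otimes\O(-f))=H^0(\sEnd_0\E)^*=0 .
\]
Hence the restrictions $\E|_f$ form a complete family of bundles with fixed determinant, and
a general one is semistable. If $c=1$, it is stable. Part (i) of the theorem then follows
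from (E2) and Proposition~\ref{prop:functors}(ii).

Let $c\ge2$. Put $a=r/c$, $b=d/c$, and $\F=\Phi_{a,b}^{-1}(\E)$ for a general $\E\in M_0$. We have
\[
\Ext^i(\F,\O_y)=\Ext^i(\E,\P_y)=H^i(\E^*\otimes\P_y).
\]
These spaces vanish for $i\ne0,1$. They vanish for all $i$ if $\P_y$ is a bundle on $f$ that
is not a Jordan--H\"older factor of $\E|_f$. So $\F$ is locally a generically acyclic complex of
two bundles in degrees $-1$ and $0$, that is, a pure one-dimensional sheaf. Comparing ranks on
a general fibre, we get $c_1(\F)\cdot f=r/a=c$.

Thus in all remaining cases $M$ is equivalent, up to sign, to a component $M_1$ of $\M(X)$ whose
general member $\F$ is pure of dimension one. Put $C=c_1(\F)$, so that $C\cdot f=c\ge2$.

\subsection{Vertical components}
Suppose that $C\cdot R<0$ for a $(-2)$-curve $R$. Then $R$ lies in the support of $\F$. The
subsheaf $\mathcal H\subset\F$ annihilated by the ideal of $R$ is a nonzero vector bundle on $R$.
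The quotient $\F/\mathcal H$ is pure, because it embeds in $\F(R)$. Let $\O_R(j)$ be a summand of
$\mathcal H$ of the largest degree. Then the evaluation map
\[
\Hom(\O_R(j),\F)\otimes\O_R(j)\to\F
\]
is injective, and its cokernel $\F'$ is pure. Moreover,
$\Ext^2(\O_R(j),\F)=\Hom(\F,\O_R(j))^*=0$, since otherwise $\F$ would have a nonzero
endomorphism with image supported on $R$.

It follows that the twist of $\F$ along $\O_R(j)$ is an extension of
$\Ext^1(\O_R(j),\F)\otimes\O_R(j)$ by $\F'$. It is a pure sheaf with first Chern class
$C+(C\cdot R)R$. This class has the same fibre degree as $C$ and a smaller degree with respect
to an ample divisor. After finitely many twists, each of which is Poisson up to sign, we may
therefore assume that $C\cdot R\ge0$ for all $(-2)$-curves.

\subsection{The support}
Let $f$ be a smooth fibre that is not contained in the support of $\F$. The sequence
$0\to\F\otimes K_X\to\F\to\F|_f\to0$ gives an exact sequence
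\[
\Ext^1(\F,\F)\to\Ext^1_f(\F|_f,\F|_f)\to\Ext^2(\F,\F\otimes K_X)=\C .
\]
The image of the first map consists of traceless classes, because the determinant of $\F|_f$
is the fixed bundle $\O_f(C)$. So it is the whole traceless part, and the sheaves $\F|_f$
form a complete family with this determinant. Consequently the support of a general $\F$ cuts
out a general divisor in $|\O_f(C)|$. Since $c\ge2$, this divisor is reduced and avoids any
given point.

We claim that $C$ is nef. An irreducible curve $R$ with $C\cdot R<0$ has $R^2<0$ and lies in
all the supports. By the previous paragraph it does not meet $f$, so it is a $(-2)$-curve.
Such curves have been excluded.

Put $g=(C^2-c)/2+1$. By (E4),
\begin{equation}\label{dims}
\dim M_1=C^2+1=g+\dim|C| .
\end{equation}
Let $\Gamma$ be the support of a general $\F$, and let $T\subset M_1$ be a smooth locally closed
set of pure sheaves with support $\Gamma$. Equip $X$ for the moment with a Poisson structure that
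vanishes on $f$, and blow up the $c$ points of $\Gamma\cap f$. These are smooth points of
$\Gamma$. Hence the proper transform of $\Gamma$ is isomorphic to $\Gamma$, has square $C^2-c$, and
is disjoint from the zero divisor of the lifted structure.

The sheaves in $T$ lift to simple sheaves $\tilde\F$ on this curve. The space
$\Ext^1(\tilde\F,\tilde\F)$ is symplectic of dimension $2+C^2-c=2g$. The tangent space of $T$
embeds in it, because it embeds in $\Ext^1(\F,\F)$ after pushing forward. The image is isotropic
by Lemma~\ref{lem:omega}(iv), so $\dim T\le g$.

By~\eqref{dims}, the support map $M_1\dashrightarrow|C|$ is dominant. By (E4) and Bertini's
theorem, a general support is smooth and has no component in $E$. A pure sheaf with smooth
support is a line bundle on it, and simplicity forces the support to be connected. Thus $M_1$
contains some $N_X(C,\chi_1)$ as a dense open subset.

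\subsection{Divisibility}
Let $n$ be the divisibility of $C$, so that $(0,C,\chi_1)\equiv\chi_1[\O_y]$ modulo $nK_0(X)$.
Suppose that $v$ is primitive. Then so are $\beta^*v$ and $(0,C,\chi_1)$, and hence $\chi_1$ is
prime to $n$.

Spherical twists fix $[\O_y]$, and $\Phi_{a,b}$ takes it to a class with first Chern class
$af$. Therefore, both for $r>0$ and for $r=0$,
\[
\beta^*c_1\equiv\chi_1(r/c)f\pmod{n\Pic X}.
\]
Intersecting with $\sigma$, we see that $n$ divides $r/c$. The congruence then shows that $n$
divides $c_1$. So $n$ divides $m$. \qed

\section{Map $\Psi$ and the proof of Theorem~\ref{thm:psi}}\label{sec:psi}
Here and in the next section we use the following observation.

\begin{lemma}\label{lem:birat}
Let $h$ be a morphism of irreducible varieties of the same dimension whose nonempty fibres are
irreducible. If the pullback of some $2$-form under $h$ is generically nondegenerate, then $h$
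is birational.
\end{lemma}

\begin{proof}
The differential of $h$ is generically injective. So $h$ is dominant, and its general fibre is
finite and irreducible.
\end{proof}

\subsection{Map $\Psi''$ and the proof of Theorem~\ref{thm:psi}(i)}
Let $(\Gamma,L)\in N$, and let $s$ be an equation of $\Gamma$. The surface is rational, and the
normal bundle of $\Gamma$ has degree $2g-2+c$. Hence $h^0(\O(C))=g+c$ and
$h^0(K_Y(C))=g$, so $\dim N=2g+c-1$. Since $\Gamma$ is irreducible and not contained in $E$, the
section $s$ is not divisible by $\pi$. Define
\[
\Psi''(\Gamma,L)=[s]\in\PP\bigl(H^0(\O(C))/\pi H^0(K_Y(C))\bigr)=\PP^{c-1}.
\]
This map is smooth. Its fibre $N_s$ through $(\Gamma,L)$ is irreducible of dimension $2g$ and
consists of line bundles on the curves $s+\pi q=0$ with $q\in H^0(K_Y(C))$.

Blow up $c$ times a point where the proper transform of $\Gamma$ meets the zero divisor of the
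lifted Poisson structure. We get $\beta\colon(Y',\pi')\to(Y,\pi)$ and a curve
$\Gamma'=\{s'=0\}$ that is isomorphic to $\Gamma$ and disjoint from the zero divisor $E'$ of $\pi'$.
Since $K_{Y'}+\Gamma'=\beta^*(K_Y+C)$, the sections $s'+\pi'q$ are defined. None of them
vanishes on $E'$. For $q$ in a neighborhood of $0$ they cut out the proper transforms of the
smooth curves $s+\pi q=0$.

Thus a neighborhood of $(\Gamma,L)$ in $N_s$ lifts to a family of sheaves $L'$ on $Y'$ disjoint
from $E'$. Its Kodaira--Spencer map is injective, and $\dim\Ext^1(L',L')=2+(\Gamma')^2=2g$. By
Proposition~\ref{prop:functors}(i), $N_s$ is a symplectic leaf with the form $\omega_{L'}$.

The last exceptional curve has intersection number $1$ with $\Gamma'$. So there is a line bundle
$\N$ on $Y'$ such that
\begin{equation}\label{degree}
\deg L-\N\cdot\Gamma'=\pm g .
\end{equation}
Let $I$ be the variety of pairs consisting of a general curve $\Gamma'_q=\{s'+\pi'q=0\}$ and a
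reduced divisor $Z=z_1+\dots+z_g$ on it. By the Jacobi inversion theorem, the map $I\to N_s$ given
by $L'=\N|_{\Gamma'_q}(\pm Z)$ is birational. According to the sign, we apply
Lemma~\ref{lem:omega} to one of the sequences
\[
0\to\O_{\Gamma'_q}\to\O_{\Gamma'_q}(Z)\to\O_Z\to0,\qquad
0\to\O_{\Gamma'_q}(-Z)\to\O_{\Gamma'_q}\to\O_Z\to0 .
\]
This gives $\omega_{L'}=\pm\sum_i z_i^*\Omega$ on $I$. The fibres of $I\to\Sym^gY'$ are open subsets
of affine spaces, so this map is birational by Lemma~\ref{lem:birat}. \qed

\subsection{Map $\Psi'$ and the proof of Theorem~\ref{thm:psi}(ii)}
We have $\deg L-g=\chi-1$ and $\deg L+g=\chi+1+C\cdot(C+K_Y)$. By assumption, one of these numbers
is a multiple of the divisibility of $C$. The lattice $\Pic Y$ is unimodular, so we can
satisfy~\eqref{degree} with a line bundle $\N$ that comes from $Y$ and does not depend on the
leaf. The rule $L=\N|_\Gamma(\pm Z)$ then defines a rational map $\Psi'(\Gamma,L)=Z$ on the whole
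of $N$.

By the previous subsection, $\Psi$ is birational on a general fibre of $\Psi''$ and preserves its
symplectic form up to a fixed sign. The bivectors on $N$ and on $\Sym^gY\times\PP^{c-1}$ are tangent
to the fibres and are determined by these forms. \qed

\section{Toda spaces and the proof of Theorem~\ref{thm:sym}}\label{sec:toda}
\subsection{Toda spaces of genus one}
Let $E_0$ be the cubic $\eta^2=\varphi(\xi)$, possibly singular, and let $o$ be its point at
infinity. The form $\varpi=d\xi/2\eta$ generates the dualizing sheaf of $E_0$. For a smooth point
$w\in E_0$ that depends on parameters, $\varpi(w)$ denotes the pullback of $\varpi$ to the space of
parameters. We need a differential form of Weil reciprocity.

\begin{lemma}\label{lem:recip}
Let $F$ and $G$ be rational functions on $E_0$ that depend on parameters and are invertible at
the singular point, if there is one. Then for general values of the parameters
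\[
\sum_w d\log\frac{G^{\operatorname{ord}_wF}}{F^{\operatorname{ord}_wG}}(w)\wedge\varpi(w)=0,
\]
where $w$ runs over the zeros and poles of $F$ and $G$.
\end{lemma}

\begin{proof}
Let $\delta$ be the differential in the parameters, and apply the residue theorem to
$(\delta\log F\wedge\delta\log G)\,\varpi$. The singular point contributes nothing, since $\varpi$
is a section of the dualizing sheaf. Near $w$ choose a coordinate $z$ with $\varpi=dz$, and
write $F=(z-w)^iF_0$ and $G=(z-w)^jG_0$. The double pole cancels, and the residue equals
$\delta\log(G_0^i/F_0^j)\wedge dw$. Replacing $\delta$ by the total differential along $w$ does not
change this expression.
\end{proof}

For $k\ge2$ let $V_k=H^0(\O(ko))$, a space of dimension $k$. A general $A\in V_k$ has $k$ distinct
zeros $w_1,\dots,w_k$ at smooth points; denote this set by $D(A)$. The \emph{Toda space} $\T_k$
consists of pairs $([A],[u])$, where $[A]\in\PP V_k$ is general and $u\colon D(A)\to\C^*$ is defined
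up to a common factor. Put
\[
\theta_k=\sum_{i=1}^k d\log u(w_i)\wedge\varpi(w_i).
\]
By Abel's theorem, $\sum_i\varpi(w_i)=0$, and any $k-1$ of the points $w_i$ are local coordinates on
$\PP V_k$. Hence $\theta_k$ is a well defined symplectic form on $\T_k$, which has dimension $2k-2$.
This is an analogue of describing a rational function by its poles and by the values of its
numerator at the poles, cf.~\cite{FG} and~\cite{GSV}. Given a function $U$ on $E_0$, we write
$(A;U)$ for the point $([A],[U|_{D(A)}])$.

The map $(x,y)\mapsto(\xi-x;\,y-\eta)$ from $W_\varphi$ to $\T_2$ is birational. With
$\eta^2=\varphi(x)$, it pulls $\theta_2$ back to
\begin{equation}\label{T2}
d\log\frac{y-\eta}{y+\eta}\wedge\frac{dx}{2\eta}=\frac{dy\wedge dx}{y^2-\varphi(x)} .
\end{equation}
So $\T_2$ is equivalent to $W_\varphi$. Theorem~\ref{thm:sym} is trivial for $g\le1$. For $g\ge2$ it
follows from the two lemmas below, the second of which is applied $g-1$ times.

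\subsection{Two interpolation problems}

\begin{lemma}
For $g\ge2$, the space $\T_{g+1}$ is equivalent to $\Sym^gW_\varphi$.
\end{lemma}

\begin{proof}
Consider general pairs $([A],[B])$, where $A=P(\xi)-Q(\xi)\eta\in V_{g+1}$ and
$B=\prod_{j=1}^g(\xi-x_j)$. They form a variety of dimension $2g$. Since $g\ge2$, the polynomials
$P$ and $Q$ are nonzero and coprime, so $\xi$ takes distinct values on $D(A)$. By Lagrange
interpolation, the map $([A],[B])\mapsto(A;B)\in\T_{g+1}$ is birational.

A second map sends $([A],[B])$ to the set of $g$ points $(x_j,y_j)$ with $y_j=P(x_j)/Q(x_j)$. Its
fibres are given by linear conditions on $A$. On $D(\xi-x_j)$ we have $A=Q(x_j)(y_j-\eta)$. Hence
Lemma~\ref{lem:recip} for $F=A$ and $G=B$ reads
\[
\theta_{g+1}(A;B)=\sum_{j=1}^g\theta_2(\xi-x_j;\,y_j-\eta);
\]
the point $o$ does not move and contributes nothing. By~\eqref{T2} and Lemma~\ref{lem:birat}, the
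second map is birational too, and the two symplectic forms agree.
\end{proof}

\begin{lemma}
Let $k',k''\ge2$ and $k=k'+k''-1$. Then $\T_k$ is equivalent to $\T_{k'}\times\T_{k''}$.
\end{lemma}

\begin{proof}
General triples $([A],[A'],[A''])\in\PP V_k\times\PP V_{k'}\times\PP V_{k''}$ form a variety of
dimension $2k-2$. Define two maps on it by
\[
h_1=(A;A'/A'')\in\T_k,\qquad
h_2=\bigl((A';A/A''),\,(A'';A'/A)\bigr)\in\T_{k'}\times\T_{k''}.
\]

We first show that $h_2$ is birational. Fix $A'$ and $A''$. The restriction of $V_k$ to the $k+1$
points of $D(A')\cup D(A'')$ is injective. Its image is the hyperplane on which the residues of
$A\varpi/(A'A'')$ add up to zero, and all coefficients in this equation are nonzero. Suppose that
general values of $A$ on $D(A')$ and on $D(A'')$ are prescribed, each up to a factor. The equation
determines the ratio of the two factors, so there is exactly one $[A]$ with these values.

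Now apply Lemma~\ref{lem:recip} to $F=A/A''$ and $G=A/A'$. The pair of orders
$(\operatorname{ord}F,\operatorname{ord}G)$ equals $(1,1)$ on $D(A)$, $(0,-1)$ on $D(A')$, and
$(-1,0)$ on $D(A'')$. We get
\[
\theta_k(A;A''/A')+\theta_{k'}(A';A/A'')+\theta_{k''}(A'';A'/A)=0,
\]
that is, $h_1^*\theta_k=h_2^*(\theta_{k'}+\theta_{k''})$. The fibre of $h_1$ over $([A],[u])$ is the
image of an open subset of the linear space of pairs $(A',A'')$ with $A'=uA''$ on $D(A)$. So $h_1$ is
birational by Lemma~\ref{lem:birat}, and $h_2\circ h_1^{-1}$ is the required map.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Invariants: the proofs of Corollary~\ref{cor:class} and Theorem~\ref{thm:obstruction}}
\label{sec:invariants}
\subsection{Proof of Corollary~\ref{cor:class}}
Sufficiency follows from Theorem~\ref{thm:main}. An equivalence preserves the dimension and the
general rank, and takes general leaves to general leaves. So it remains to recover the class of
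$S$ from that of $S^g$.

Consider the group of periods of the symplectic form over the integral $2$-cycles in a dense open
set, and intersect these groups over all such sets. The result is a birational invariant. It is
the same for $S^g$ and for $S$. One inclusion follows from the K\"unneth formula for sets of the
form $U^g$. The other holds because every dense open subset of $S^g$ contains a slice
$U\times\{\text{point}\}$ with $U$ dense and open in $S$.

We compute the invariant for the normal forms of Lemma~\ref{lem:normal}. For $\{u,t\}=1$ it is zero.
For $\{u,t\}=\kappa ut$ it is $4\pi^2\kappa^{-1}\Z$, since the compact torus can be moved off any
curve. For a smooth cubic, $H_2(\PP^2\setminus E)$ is generated by tubes over loops in $E$, and these
can also be moved off any other curve. The invariant is then $2\pi i$ times the period lattice of
$\varpi$, which determines $\varphi$ up to a shift of $x$. Thus the invariant determines the class
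of $S$. \qed

\subsection{Proof of Theorem~\ref{thm:obstruction}}
The idea of passing to a non-cyclic subgroup of the Galois group is borrowed from~\cite{CKPR}. We
refer to~\cite{CS} for the standard facts on Brauer groups.

Let $H$ be the class of a line. We may replace $M$ by $N=N_{\PP^2}(kH,\chi)$; here $c=3k$. By
Theorem~\ref{thm:psi}(i), the Poisson center is the function field $\mathbb K$ of $|\O_E(k)|$. The
points $p_1,\dots,p_c$ of the generic divisor generate an extension $\tilde{\mathbb K}$ with Galois
group $S_c$. Let $G=(\Z/2)^2$, and let $G_1,G_2,G_3$ be its subgroups of order two. Embed $G$ in $S_c$
so that all orbits have size two and each $G_i$ occurs as a stabilizer. Put
$\mathbb K'=\tilde{\mathbb K}^G$, and let $N'$ be the generic fibre of $\Psi''$ with scalars extended to
$\mathbb K'$. Suppose that $\C(N)$ is purely transcendental over $\mathbb K$. Then $N'$ is rational
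over $\mathbb K'$.

\emph{Step 1: line bundles on the generic curve.} Let $Y'$ be the blow-up of the plane at
$p_1,\dots,p_c$, and let $E'$ be the proper transform of $E$. The curves $s'+\pi'q=0$ form a family
$\mathcal C\to\AA^g$, where $q\in H^0(\O(k-3))$. All of them are geometrically integral, since no
nonempty proper subset of the points $p_i$ is cut out on $E$ by a plane curve. Hence all vertical
divisors on $\mathcal C$ are principal. Moreover, $\mathcal C$ is an affine bundle over
$Y'\setminus E'$.

Let $\Gamma$ be the generic curve, taken over $\mathbb F=\tilde{\mathbb K}(\AA^g)$. It follows that
$\Pic\Gamma=\Pic(Y'\setminus E')$. This group is generated by $H$ and the points $p_i$, with the single
relation $\sum p_i=3H$. In a $G$-invariant class the coefficients of the $p_i$ are constant on orbits.
Since $k$ is even, \emph{every $G$-invariant class in $\Pic\Gamma$ has even degree}.

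The bundle $\O(k-3)$ is very ample. Hence the complement of the diagonal in
$\mathcal C\times_{\AA^g}\mathcal C$ is an affine bundle over an open subset of $Y'\times Y'$. So
$\Pic(\Gamma\times\Gamma)$ is generated by the diagonal $\Delta$ and by the classes coming from the two
factors. Therefore the Jacobian of $\Gamma$ has endomorphism ring $\Z$ over $\mathbb F$, and every line
bundle on it defined over $\mathbb F$ is algebraically equivalent to a multiple of the theta
divisor $\Theta$.

\emph{Step 2: a Poincar\'e bundle.} Let $\alpha\in\Br N'$ be the obstruction to the existence of a
universal line bundle. It vanishes over each field $\tilde{\mathbb K}^{G_i}$, because there the
universal curve has a section.

Take a discrete valuation of $\mathbb K'(N')$ that is trivial on $\mathbb K'$. The residue of $\alpha$ is
a character of the absolute Galois group of the residue field, and this group maps to $G$. The
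character vanishes on the preimage of each $G_i$. Since $G=G_1\cup G_2\cup G_3$, it is zero. Thus
$\alpha$ is unramified, and as $N'$ is smooth and rational, $\alpha$ comes from $\Br\mathbb K'$.

The variety $\mathcal C$ is rational over $\mathbb K'$, so some smooth curve of the family is defined
over $\mathbb K'$ and has a $\mathbb K'$-point. A multiple of this point defines a $\mathbb K'$-point of
$N'$ at which $\alpha$ vanishes. Hence $\alpha=0$. We obtain a Poincar\'e bundle $\P$ on $\Gamma\times J$,
where $J=\Pic^{\chi+g-1}_\Gamma$, and $\P$ is defined over $\mathbb F^G$.

\emph{Step 3: a class of odd degree.} For $B\in\Pic\Gamma$ of degree $\chi+g-2$, define
$j_B\colon\Gamma\to J$ by $j_B(z)=B+z$. In additive notation,
\[
(1\times j_B)^*\P=\Delta+\mathrm{pr}_1^*B+\mathrm{pr}_2^*Q_B
\]
for a unique $Q_B\in\Pic\Gamma$, and $\gamma Q_B=Q_{\gamma B}$ for $\gamma\in G$. By Step~1, the restriction
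$\P_1$ of $\P$ to $p_1\times J$ is algebraically equivalent to $\nu\Theta$ for some $\nu\in\Z$. Also
$j_B^*\P_1=p_1+Q_B$.

By Riemann's theorem, the pullback of $\Theta$ to $\Gamma$ has degree $g$, and translating the map by a
class $A$ of degree zero changes this pullback by $-A$. Hence $\deg Q_B=\nu g-1$ and
$Q_{B+A}=Q_B-\nu A$. The class $Q_B+\nu B$ is therefore independent of $B$, and so it is $G$-invariant.
Its degree is
\[
\nu g-1+\nu(\chi+g-2)=\nu(2g-2+\chi)-1,
\]
which is odd. This contradicts Step~1. \qed

\end{document}
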